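# Kinetic inflation, its exit and the initial singularity in Bianchi cosmologies with nonminimal derivative coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatially homogeneous cosmologies with a massless scalar field coupled to the Einstein tensor through $\kappa G_{\mu\nu}\phi^{,\mu}\phi^{,\nu}$, $\kappa>0$. The shear and the spatial curvature may be arbitrarily large, and the metric need not be diagonal. We prove that every expanding solution of Bianchi types I–VIII with nonconstant $\phi$ is future causally geodesically complete and eventually decelerates. A monotone function then classifies the past. A past-eternal quasi-de Sitter phase with $H=(3\sqrt\kappa)^{-1}$ occurs exactly for type I and for a three-parameter family of type VII$_0$, which we construct and which contains spatially curved solutions. All other solutions begin at a scalar curvature singularity a finite time ago. So does an explicit open set of type IX solutions. For almost every solution of type VIII, and almost every one in this type IX set, the expansion exponents approach the vacuum Kasner circle on average and oscillate forever. The derivative coupling thus restores the oscillations that a minimally coupled scalar suppresses.

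## I. Introduction

A scalar field can drive inflation through its kinetic terms alone if these are coupled to curvature. Couplings of this kind were introduced into cosmology by Amendola [1]. A simple one with second-order field equations is given by the action

$$
I=\int d^4x\sqrt{-g}\left\{\frac{R}{8\pi}-\big[g_{\mu\nu}+\kappa G_{\mu\nu}\big]\phi^{,\mu}\phi^{,\nu}\right\}. \tag{1}
$$

Sushkov [2] showed that for $\kappa>0$ its spatially flat Friedmann solutions start at $t=-\infty$ in a quasi-de Sitter phase and later pass to the expansion $a\sim t^{1/3}$. Since inflation is meant to explain flatness and isotropy, one should know how much of this scenario survives when neither is assumed.

Several cases have been studied. Isotropic models with spatial curvature were analyzed in [3, 4], where the open ones were found to have an initial singularity. Starobinsky, Sushkov and Volkov [5] treated Bianchi type I and found that the shear dies out toward the past, so that the quasi-de Sitter phase persists (see also [6]). Linear perturbations of the flat model are described in [5, 7].

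For shear and curvature acting together, the closest results we know concern type IX. Numerical solutions in [5] and in Volkov's work [8] show a sequence of Kasner epochs near the singularity. As stressed in [8], such computations cannot prove that the oscillations never stop. The question is a real one, because at $\kappa=0$ a massless scalar does stop them [9, 10].

In this paper we prove the exit from inflation for all solutions of types I–VIII and determine exactly which of them inflate from the infinite past. We also prove that the oscillations are generically endless in type VIII and on an open set in type IX. Three ideas are borrowed from general relativity: Wald's use of the sign of the spatial curvature [11], Rendall's argument for geodesic completeness [12], and the use of phase-space volume to discard exceptional solutions, as in Brehm [13]. Our oscillation statement is the analogue of Ringström's vacuum theorem [14].

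## II. Field equations

We use the signature $(-+++)$, set $G=c=1$, and measure lengths in units of $\sqrt\kappa$, so that $\kappa=1$. Let

$$
ds^2=-dt^2+h(t),\qquad \phi=\phi(t),
$$

where $h(t)$ is any left-invariant metric on a simply connected three-dimensional Lie group. Let $v=a^3$ be its volume density in a fixed invariant coframe, $r$ its Ricci endomorphism, and $r^\circ$ the traceless part of $r$. Put

$$
K=\tfrac12h^{-1}\dot h=\tfrac13\theta+\sigma,\quad \operatorname{tr}\sigma=0,\quad S=-\operatorname{tr}r,\quad Q=\theta^2-\operatorname{tr}K^2=\tfrac23\theta^2-|\sigma|^2,\quad x=4\pi\dot\phi^2 .
$$

Thus $\theta=\dot v/v=3H$.

We recall some standard geometry [15]. In an orthonormal invariant frame the structure constants are encoded in a symmetric matrix $n$ and a covector $A$, and $r$ is quadratic in them. The one-form $A$ is independent of time. It vanishes in class A (types I, II, VI$_0$, VII$_0$, VIII, IX) and is nonzero in class B. For types I–VIII,

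$$
S\ge6|A|^2\ge0 . \tag{2}
$$

In a Fermi-propagated frame the components obey $\dot n=Kn+nK-\theta n$ and $\dot A=-KA$.

To cover class B, we vary the action before imposing homogeneity on the metric. For $\phi=\phi(t)$, arbitrary shift and arbitrary lapse $N$, the Gauss equation turns (1), up to a boundary term, into

$$
I=\frac1{8\pi}\int d^4x\,N\sqrt h\,\big[2x-(1+x)Q-(1-x)S\big],\qquad x=4\pi\dot\phi^2/N^2 .
$$

Varying the lapse, the shift and $h$, and then imposing homogeneity and $N=1$, gives

$$
(1+3x)Q=2x+(1+x)S,\qquad \operatorname{div}K=0, \tag{3}
$$

$$
\frac{d}{dt}\big[v(1+x)(K-\theta)\big]=v\Big[x-\tfrac12(1+x)Q-(1-x)\big(r+\tfrac12S\big)\Big].
$$

Introduce the momenta $\Pi=v(1+x)\theta$ and $P=v(1+x)\sigma$. By (3), the trace and the traceless part of the last equation are

$$
\dot\Pi=v\,\frac{(1+2x)S-3x^2}{1+3x},\qquad \dot P=v(x-1)\,r^\circ . \tag{4}
$$

The second constraint in (3) implies $G_{0i}=0$ and $\dot S=2\operatorname{tr}(Kr)$. The scalar equation therefore says that $v\dot\phi(1-G_{00})$ is constant. Since $G_{00}=\frac12(Q-S)$,

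$$
\frac{C}{v\sqrt x}=1-G_{00}=\frac{1+2x+xS}{1+3x}, \tag{5}
$$

where $C$ is the scalar charge.

Suppose that $S\ge0$. Then $\dot\phi$ vanishes either identically or nowhere. The first case is vacuum general relativity, so **we assume $C>0$ throughout**. By (3), $Q>0$. Hence $\theta$ never vanishes, and we orient time so that $\theta>0$. Equations (3) and (5) give

$$
\tfrac13S\le Q\le S+\tfrac23,\qquad \theta^2\ge\tfrac12S+\frac{3x}{1+3x},\qquad \tfrac23\le\frac{C}{v\sqrt x}\le1+\tfrac13S . \tag{6}
$$

Since $\operatorname{tr}K^2<\theta^2$, the eigenvalues of $K$ lie in $(-\theta/3,\theta)$.

**Reduced system.** The function $\sqrt x\,(1+2x+xS)/(1+3x)$ increases from $0$ to $\infty$, because its $x$-derivative has the sign of $1+3(1+S)x+3(2+S)x^2$. So (5) defines a unique analytic function $x(v,S)$. The first constraint becomes

$$
\Pi^2=\tfrac32\big(|P|^2+W\big),\qquad W(v,S)=v^2(1+x)^2Q=(1+x)\big[(1-x)v^2S-2v^2x+4Cv\sqrt x\,\big]. \tag{7}
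$$

By (5), the last expression is stationary in $x$. Consequently

$$
W_S=v^2(1-x^2),\qquad vW_v-\tfrac23SW_S=\tfrac43v^2(1+x)\frac{(1+2x)S-3x^2}{1+3x}. \tag{8}
$$

With the time $\tau=\ln v$ we obtain the closed system

$$
\frac{dh}{d\tau}=2h\Big(\frac13+\frac P\Pi\Big),\qquad \frac{dP}{d\tau}=\frac{v^2(x^2-1)}{\Pi}\,r^\circ . \tag{9}
$$

Conversely, a solution of (9) with $\operatorname{div}P=0$ at one time solves all the field equations. Indeed, the time derivative of $(\operatorname{div}P)_i$ is $(\operatorname{div}\dot P)_i-P^{jk}\nabla_iK_{jk}$, which vanishes by the contracted Bianchi identity and homogeneity. Differentiating (7) and using (8) then gives the first equation in (4).

Since $|P|<\Pi$, the metric $h$ stays in a compact set on any bounded $\tau$-interval. There $W$ has a positive lower bound, so $dP/d\tau$ is bounded. A solution therefore continues as long as $S\ge0$. For types I–VIII it exists for all $\tau\in\mathbb R$.

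**Class A.** Here the momentum constraint says that $n$ and $K$ commute [15]. We diagonalize both at one time, and (9) preserves this form. Then $h=\operatorname{diag}(a_1^2,a_2^2,a_3^2)$ and $n_i=\nu_ia_i^2/v$ with constants $\nu_i\in\{0,\pm1\}$. For distinct $i,j,k$,

$$
\begin{gathered}
S=\tfrac12(n_j-n_k)^2+\tfrac12n_i^2-n_i(n_j+n_k),\qquad r_j-r_k=(n_j-n_k)(n_j+n_k-n_i),\\
r_i^\circ=\delta_i-\tfrac23S,\qquad \delta_i=n_i(n_i-n_j-n_k).
\end{gathered} \tag{10}
$$

We take $\nu=(-1,0,0)$, $(-1,1,0)$, $(0,1,1)$, $(-1,1,1)$, $(1,1,1)$ for types II, VI$_0$, VII$_0$, VIII, IX, respectively.

Put $\beta_i=\ln(a_i/a)$. At fixed $\tau$ one has $dS=2\sum r_i^\circ d\beta_i$. By (8), system (9) is then Hamiltonian on the space of traceless pairs $(\beta,P)\in\mathbb R^2\times\mathbb R^2$, with Hamiltonian $\frac23\Pi(\tau,\beta,P)$. Its flow preserves Lebesgue measure. "Almost every" will refer to this measure, at any fixed $C$ and initial time $\tau_0$.

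## III. Cosmological models

Below, $c$ and $c'$ denote positive constants that may depend on the solution. From (4),

$$
\frac{d\ln\Pi}{d\tau}=F_+-F_-,\qquad F_+=\frac{(1+2x)S}{(1+x)(1+3x)\theta^2},\qquad F_-=\frac{3x^2}{(1+x)(1+3x)\theta^2}. \tag{11}
$$

Using $\theta^2=\frac32(|\sigma|^2+Q)$ and (3), we find for $S\ge0$

$$
\frac{2S}{3(1+x)\theta^2}\le F_+\le\frac23,\qquad F_-\le\frac1{\theta^2},\qquad 1-F_->\frac{3|\sigma|^2+S}{2\theta^2}. \tag{12}
$$

These bounds provide one monotone function for each direction of time.

### A. Late times

Consider any solution of types I–VIII. Since $F_+\le\frac23$, the quantity

$$
(1+x)\,\dot a=\tfrac13\Pi v^{-2/3}
$$

never increases. Thus $\dot a$ is bounded to the future, $t\to\infty$ as $\tau\to\infty$, and $a=O(t)$. Also $\theta=O(a^{-1})$. By (5) and (6), $S=O(a^{-2})$, $v^2x\to C^2$ and $\dot v\ge c$.

Along a future-directed causal geodesic with affine parameter $s$, let $E=dt/ds$, and let $u$ be the spatial part of the tangent. Then $|u|\le E$ and $dE/ds=-h(Ku,u)\le\theta E^2/3$. It follows that $E=O(a)=O(t)$. The slices are complete and uniformly equivalent on compact time intervals, so an inextendible geodesic reaches every later $t$. Its affine length $\int dt/E$ is infinite.

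To find the sign of $\ddot a$, combine (3) and (4):

$$
(1+x)\Big(\frac{3\ddot a}{a}+|\sigma|^2\Big)=-\theta\dot x-\frac{2x+5x^2+x^2S}{1+3x}.
$$

The evolution equations for $n$ and $A$, together with the eigenvalue bounds for $K$, give $|n|+|A|=O(v)$. Hence $|r|=O(v^2)$ and $x\dot S=O(\theta)$. The logarithmic derivative of (5) reads

$$
\theta+\Big(\frac12+O(x)\Big)\frac{\dot x}{x}+\frac{x\dot S}{1+2x+xS}=0 .
$$

So $\theta\dot x=O(x\theta^2)=O(xa^{-2})$. We have proved the following.

**Result 1.** *Every solution of types I–VIII expands forever and is future causally geodesically complete. At late times $ct^{1/3}\le a\le c't$ and*

$$
\frac{3\ddot a}{a}=-|\sigma|^2-8\pi\dot\phi^2\big[1+O(a^{-2})\big]<0 .
$$

### B. Early times

Now consider a solution of any type that has $S\ge0$ for all $\tau\le\tau_0$. Define

$$
Y=v\Pi=v^2(1+x)\theta .
$$

By (11), (12) and the bound $2\theta^2\le3|\sigma|^2+3S+2$,

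$$
\frac{d\ln Y}{d\tau}>\frac{3|\sigma|^2+S}{2\theta^2}\ge\frac{S}{2+3S}. \tag{13}
$$

Thus $Y$ increases strictly and has a limit $Y_-\ge0$ as $\tau\to-\infty$. There are two cases.

**First, let $Y_-=0$.** For $v\le C$ we have $\theta\ge\frac12$. Otherwise (6) would give in turn $S<\frac12$, $\sqrt x>\frac67$ and $\theta^2>\frac14$. Hence $1+S/3\le5\theta^2$, and

$$
Y\ge v^2x\,\theta\ge\frac{C^2}{25\,\theta^3}. \tag{14}
$$

It follows that $\theta\to\infty$. Then $d\ln Y/d\tau\ge1-\theta^{-2}\ge\frac12$ at early times, so $Y=O(e^{\tau/2})$. By (14), $\theta^{-2}$ is integrable in $\tau$. By (11) and (12), $\Pi$ is therefore bounded.

This improves the estimate to $Y=O(v)$, and (14) gives $\theta\ge c/a$. Consequently $v^2x\le Y/\theta=O(a^4)$. Using (5), (6) and $\theta\le\Pi/v$, we obtain at early times

$$
\Pi\le c',\qquad \frac ca\le\theta\le\frac{c'}{a^3},\qquad \frac c{a^2}\le S\le\frac{c'}{a^6},\qquad -G_{00}\ge\frac c{a^2}. \tag{15}
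$$

The volume thus vanishes at a finite time $t_i$. Since $G_{0i}=0$,

$$
c\,(t-t_i)\le a\le c'(t-t_i)^{1/3},\qquad R_{\mu\nu}R^{\mu\nu}=G_{\mu\nu}G^{\mu\nu}\ge G_{00}^2\ge c\,a^{-4}. \tag{16}
$$

We call these solutions *singular*.

**Next, let $Y_->0$.** By (13),

$$
\int_{-\infty}^{\tau_0}\frac{|\sigma|^2}{\theta^2}\,d\tau<\infty,\qquad \int_{-\infty}^{\tau_0}\frac{S}{2+3S}\,d\tau<\infty . \tag{17}
$$

Along some sequence $\tau\to-\infty$, both $S$ and $\sigma/\theta$ tend to zero. Along it, (3), (5) and (6) give $x\to\infty$, $v\sqrt x\to\frac32C$, $Q\to\frac23$ and $\theta\to1$. The only possible nonzero limit is therefore

$$
Y_-=\tfrac94C^2 . \tag{18}
$$

By (17) and the Cauchy–Schwarz inequality, $\int_\tau^{\tau_0}(|\sigma|/\theta)\,d\tau=O(\sqrt{|\tau|})$. So the conformal metric $a^{-2}h$ differs from its value at $\tau_0$ by a factor of at most $e^{O(\sqrt{|\tau|})}$.

In class B we have $S\ge6|A|^2$. In types II, VI$_0$ and VIII we have $S\ge\frac12n_1^2$. In each case $S\ge a^{-2}e^{-O(\sqrt{|\tau|})}\to\infty$, which contradicts (17). Among types I–VIII, only I and VII$_0$ can have $Y_->0$.

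### C. Past-eternal solutions

In type I, $S=0$, which excludes (15). So (18) holds. Here $P$ is constant and $v^2x\to\frac94C^2$, whence $\sigma=O(v)$ and $\theta=1+O(v^2)$. This is the screening found in [5].

In type VII$_0$ a common rescaling of the second and third basis forms preserves the structure constants, and we use it to set $C=\frac23$. Put $y=\ln(a_2/a_3)$ and $q=P_2-P_3$. Equations (4) and (10) give

$$
S=\frac{2\sinh^2y}{a_1^2},\qquad \dot y=\frac{q}{v(1+x)},\qquad \dot q=\frac{2v(x-1)\sinh2y}{a_1^2},\qquad \dot P_1=-\tfrac23v(x-1)S. \tag{19}
$$

Suppose that $Y_->0$. The bound on the conformal metric gives $a_1\to0$ and $S=o(1/v)$. By (6), $x>1$ at early times, and there $yq$ is nondecreasing by (19).

If $yq<0$ at one such time, then $|y|$ has a positive lower bound at all earlier times. This forces $S\to\infty$, contrary to (17). Hence $yq\ge0$ at early times.

It follows that $|y|$ is nondecreasing, and so is $v^2S=2(a_2a_3)^2\sinh^2y$. Thus $S(\tau+s)\ge e^{-2}S(\tau)$ for $0\le s\le1$, and (17) forces $S\to0$. Equations (3), (5) and (18) now give

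$$
v^2x\to1,\qquad\theta\to1,\qquad\sigma\to0,\qquad y\to0. \tag{20}
$$

To find all such solutions, take $\ell=1/a_1\to\infty$ as the independent variable. Set

$$
f=y/v,\qquad z=a_1q,\qquad \xi=v\sqrt x,\qquad \rho_\pm=\xi^2\pm v^2,\qquad H_1=\frac{\dot a_1}{a_1}=\frac\theta3+\frac{vP_1}{\rho_+}.
$$

With a prime for $d/d\ell$, the exact equations are

$$
\begin{aligned}
f'&=-\frac{z}{H_1\rho_+}+\frac{\theta f}{H_1\ell},&\qquad z'&=-\frac z\ell-\frac{2\rho_-\sinh(2vf)}{H_1v},\\
\beta_1'&=-\frac{vP_1}{H_1\rho_+\ell},& P_1'&=\frac{4\rho_-\ell\sinh^2(vf)}{3H_1v}.
\end{aligned} \tag{21}
$$

By (20) and $fz\ge0$, we have $(f+z/2)'=(-6+o(1))(f+z/2)$. So $f$ and $z$ are $O(e^{-5\ell})$. Since $v=\ell^{-3+o(1)}$, first $P_1$ and then $\beta_1$ converge. Call their limits $P_*$ and $\beta_*$.

We next expand (21) for large $\ell$ and arbitrary bounded $(f,z,\beta_1,P_1)$. One has

$$
v=\ell^{-3}e^{-3\beta_1},\qquad S=2\ell^2\sinh^2(vf)=O(\ell^{-4}),\qquad |\sigma|^2=\frac{v^2(3P_1^2+\ell^2z^2)}{2\rho_+^2}.
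$$

Equation (5) becomes $\xi[v^2+(2+S)\xi^2]=\frac23(v^2+3\xi^2)$, which has the simple root $\xi=1$ at $v=S=0$. Hence $\xi$ and $\theta$ are $1+O(\ell^{-4})$, and $H_1=\frac13+O(\ell^{-3})$. All three are analytic in $1/\ell$ and the unknowns. Therefore

$$
\begin{pmatrix}f\\z\end{pmatrix}'=\left[\begin{pmatrix}3/\ell&-3\\-12&-1/\ell\end{pmatrix}+O(\ell^{-3})\right]\begin{pmatrix}f\\z\end{pmatrix},\qquad (\beta_1,P_1)'=O(\ell^{-2}). \tag{22}
$$

The derivatives of the remainders with respect to the unknowns obey the same bounds.

Direct substitution shows that the leading linear system has the fundamental matrix $\ell M\operatorname{diag}(e^{-6\ell},e^{6\ell})$, where

$$
M=\begin{pmatrix}1+\frac1{6\ell}&1-\frac1{6\ell}\\[2pt] 2+\frac1\ell+\frac1{6\ell^2}&-2+\frac1\ell-\frac1{6\ell^2}\end{pmatrix}.
$$

Its columns correspond to the linear tensor modes of [7]. Write $(f,z)^T=\ell e^{-6\ell}MU$. Then

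$$
U'=\big[\operatorname{diag}(0,12)+O(\ell^{-3})\big]U .
$$

The condition $fz\ge0$ gives $|U_2|\le2|U_1|$ for large $\ell$, so $|U_1'|\le c\,\ell^{-3}|U_1|$. Thus $U$ is bounded and $U_1$ has a limit $\lambda$. This limit vanishes only if $U\equiv0$.

The vector $X=(U_1,U_2,\beta_1,P_1)$ obeys $X'=\operatorname{diag}(0,12,0,0)X+\mathcal E(\ell,X)$, where $\mathcal E$ and $\partial_X\mathcal E$ are $O(\ell^{-2})$ on bounded sets. Its bounded solutions are exactly the bounded solutions of

$$
X(\ell)=X_*-\int_\ell^\infty\operatorname{diag}\big(1,e^{12(\ell-s)},1,1\big)\,\mathcal E\big(s,X(s)\big)\,ds,\qquad X_*=(\lambda,0,\beta_*,P_*). \tag{23}
$$

Take any $(\lambda,\beta_*,P_*)\in\mathbb R^3$. For large $\ell_0$, chosen locally uniformly in these parameters, the right side of (23) is a contraction of the unit ball about $X_*$ in the supremum norm on $[\ell_0,\infty)$. Every bounded solution tends to $X_*$, so it eventually lies in this ball. There is thus exactly one solution for each triple, and it depends on the triple in a locally Lipschitz way.

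Each of these solutions has $\theta\to1$ and $Y\to1$, and extends to all $\tau$ by Sec. II. Their data at $\tau_0$ form a locally Lipschitz image of $\mathbb R^3$ in $\mathbb R^4$, which has measure zero. Finally, $\theta-1=O(a^4)$ is integrable, so $t-\tau$ converges. This completes the classification.

**Result 2.** *A solution of types I–VIII extends to $t=-\infty$ if and only if it is of type I or belongs to the type VII$_0$ family (23). In these cases, with $\kappa$ restored,*

$$
a\sim e^{t/(3\sqrt\kappa)},\qquad|\phi|\sim e^{-t/\sqrt\kappa},\qquad\sigma\to0,\qquad S\to0\qquad(t\to-\infty),
$$

*where $\sim$ allows a constant factor. The type VII$_0$ family has measure zero. In the normalization $\kappa=1$, $C=\frac23$, its members satisfy*

$$
\ln(a_2/a_3)=\big(\lambda+o(1)\big)\,a_2a_3\,e^{-6/a_1},
$$

*and they are spatially flat at all times exactly when $\lambda=0$. Every other solution of types I–VIII is singular and obeys (15) and (16).*

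A singular solution can still inflate for a long time. Take data with $\sigma=0$ in any of these types and multiply the structure constants by $\epsilon>0$, which preserves the type. As $\epsilon\to0$, the solution of (9) tends to the flat isotropic one on compact $\tau$-intervals. Hence, for any $\delta>0$ and any prescribed number of e-folds, each type contains a nonempty open set of solutions with $|\theta-1|+|\sigma|+S<\delta$ for that many e-folds.

### D. Type IX

In type IX the sign of $S$ is not fixed in advance. Suppose that at one time

$$
S>0,\qquad 0<(1+x)\,\theta<\tfrac94\,x\,(1-G_{00})^2 . \tag{24}
$$

By (5), the second condition says $0<Y<\frac94C^2$. The set (24) is open and nonempty. For example, it contains the data with $\sigma=0$, $x=1$, $S=5$.

Evolve toward the past. While $S\ge0$, the solution continues and $Y$ decreases. If $S$ reached zero, the values of $v,x,\theta,C$ at that moment would also be those of a type I solution. Every type I solution has $Y>\frac94C^2$ by (13) and (18), which is a contradiction.

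So $S>0$ for all earlier $\tau$, and (18) forces $Y_-=0$. Moreover,

$$
2v^2S=(a_1+a_2+a_3)(a_1-a_2-a_3)(a_1+a_2-a_3)(a_1-a_2+a_3),
$$

so $S>0$ means that one scale factor exceeds the sum of the other two. By continuity it is always the same one.

**Result 3.** *A type IX solution that satisfies (24) at one time is singular and obeys (15) and (16). At all earlier times one fixed scale factor exceeds the sum of the other two.*

### E. Oscillations near the singularity

Consider types II, VI$_0$, VII$_0$ and VIII, and type IX with data in (24). Almost all these solutions are singular. Define the expansion exponents

$$
p_i=\frac{d\ln a_i}{d\tau}=\frac13+\frac{P_i}\Pi,\qquad \sum p_i=1,\qquad 1-\sum p_i^2=\frac Q{\theta^2}>0 .
$$

The vacuum Kasner circle is $\sum p_i=\sum p_i^2=1$. We proceed in three steps.

**Step 1: the momenta do not decay quickly.** Fix $L$, and consider the data with $|\beta(\tau_0)|\le L$ and $\Pi\le L$ for all $\tau\le\tau_0$. By (15), these sets exhaust the singular solutions as $L\to\infty$.

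At time $\tau_0-m$, with $m$ a positive integer, such a solution has $|\beta|\le L+m$ and $|P|\le L$. The part of this region where $|P_j-P_k|\le m^{-4}$ for some $j\ne k$ has volume $O(m^{-2})$. The flow preserves volume, so the Borel–Cantelli lemma applies. For almost every solution,

$$
|P_j-P_k|(\tau_0-m)>m^{-4}\quad\text{for all }j\ne k\text{ and all large }m. \tag{25}
$$

We work with such a solution from now on. By (12), $|d\ln\Pi/d\tau|\le1$, so $\Pi\ge c|\tau|^{-4}$ at all early times. Since $F_-$ is integrable, (11) gives

$$
\int_{-T}^{\tau_0}(F_++F_-)\,d\tau=O(\ln T). \tag{26}
$$

**Step 2: a virial identity.** By (12), estimate (26) controls $S/\theta^2$ where $x$ is bounded. To include large $x$, choose weights $w_i\ge0$ with $\sum w_i=1$ as follows, and put

$$
B=-\sum w_ir_i^\circ=\tfrac23S-\sum w_i\delta_i .
$$

- In types II and VI$_0$ take $w=(0,0,1)$. Then $B=\frac23S$.
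- In types VII$_0$ and VIII take $w_1=0$ and $w_i\propto1/n_i$ for $i=2,3$. Then $\sum w_i\delta_i=2|n_1|n_2n_3/(n_2+n_3)$, which lies in $[0,S/2]$.
- In type IX take $w_i\propto1/n_i$ for all $i$. Then $-\sum w_i\delta_i=\sum n_i/\sum n_i^{-1}$, which lies in $[0,3n_{\max}n_{\min}]$.

In the last case $n_{\max}n_{\min}=O(S)$. Indeed, if the middle value satisfies $n_{\rm mid}\le n_{\max}/8$, then $S\ge n_{\max}^2/4$ by (10). Otherwise $n_1n_2n_3=a^{-3}$ gives $n_{\max}n_{\min}\le2a^{-2}$, and (15) applies. In all cases, therefore, $S/6\le B\le cS$ at early times.

The weights obey $dw_i/d\tau=-2w_i(p_i-\bar p)$, where $\bar p=\sum w_ip_i$. For the bounded function $\Gamma=-\sum w_iP_i/\Pi$, Eq. (9) gives

$$
\frac{d\Gamma}{d\tau}=2\sum w_i(p_i-\bar p)^2+\frac B{\theta^2}-\frac{2B}{(1+x)\theta^2}-\Gamma\,(F_+-F_-).
$$

By (12),

$$
\frac{S}{6\theta^2}\le\frac{d\Gamma}{d\tau}+c\,(F_++F_-).
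$$

Integrate this inequality, using (26), $Q\le S+\frac23$ and the integrability of $\theta^{-2}$. We obtain

$$
\int_{-T}^{\tau_0}\Big(1-\sum p_i^2\Big)d\tau=O(\ln T). \tag{27}
$$

In particular, $p(\tau)$ has a limit point on the Kasner circle.

**Step 3: in types VIII and IX there is more than one such point.** Suppose that $p^*$ is the only one. By compactness, at early times $1-\sum p_i^2$ has a positive lower bound whenever $p$ lies outside a given neighborhood of $p^*$. So (27) shows that the $\tau$-average of $p$ tends to $p^*$. Since $d\ln|n_i|/d\tau=2p_i-1$,

$$
|n_i|=v^{2p_i^*-1+o(1)},\qquad i=1,2,3 .
$$

If some $p_i^*$ is negative, the other two are positive. Then $n_i$ dominates in (10), and $S=v^{4p_i^*-2+o(1)}$. This contradicts $S=O(v^{-2})$.

The only other possibility is $p_i^*=1$, $p_j^*=p_k^*=0$. Then $|n_i|=v^{1+o(1)}$, while $|n_j|$ and $|n_k|$ are $v^{-1+o(1)}$. Since $S\ge cv^{-2/3}$, Eq. (10) gives

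$$
|\delta_i|\le v^{-o(1)}\le S,\qquad (n_j-n_k)^2=(2+o(1))\,S. \tag{28}
$$

Put $Z=\Pi(1-p_i)=\frac23\Pi-P_i$. From (4) and (10),

$$
\frac{dZ}{d\tau}=\frac{v^2}\Pi\left[\frac{2x^2(1+x)(S-1)}{1+3x}+(1-x^2)\,\delta_i\right].
$$

As $\Pi=v^{o(1)}$ by Step 1, at early times

$$
\Big|\frac{dZ}{d\tau}\Big|\le\frac{3v^2x^2S}{\Pi}+v^{2-o(1)}. \tag{29}
$$

We claim that

$$
\int_{\tau-1}^{\tau}\frac{v^2x^2S}{\Pi}\,d\tau\le v^{1/2-o(1)}. \tag{30}
$$

Equation (5) gives $vx^{3/2}S\le C(1+3x)$. Where $x\le1$ this yields $v^2x^2S\le4Cv$, which suffices. Where $x\ge1$ it yields $S\le4C/v$.

If $n_j$ and $n_k$ have opposite signs, then $S=v^{-2+o(1)}$ by (28). So $x<1$ at early times, and (30) follows.

If they have the same sign, then by (10) and (28) the difference $D=r_j-r_k$ has a fixed sign at early times, and $|D|=\sqrt S\,v^{-1+o(1)}$. Integrating $d(P_j-P_k)/d\tau=v^2(x^2-1)D/\Pi$ gives

$$
\int_{\tau-1}^\tau\frac{v^2x^2|D|}\Pi\,d\tau\le c+\int_{\tau-1}^\tau\frac{v^2|D|}\Pi\,d\tau\le v^{-o(1)} .
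$$

Where $x\ge1$, the bound $S\le4C/v$ gives $S\le v^{1/2-o(1)}|D|$. This proves (30).

By (29) and (30), $Z$ converges as $\tau\to-\infty$, with an error $O(v^{1/3})$. The limit is zero, because $\Pi$ is bounded and $p^*$ is a limit point. On the other hand, $p_j^2+p_k^2\le1-p_i^2\le2(1-p_i)$, so

$$
(P_j-P_k)^2\le4\Pi Z=O(e^{\tau/3}).
$$

This contradicts (25).

**Result 4.** *Estimate (27) holds for almost every solution of types II, VI$_0$, VII$_0$ and VIII, and for almost every type IX solution with data in (24). For almost every solution of the last two kinds, $p(\tau)$ has at least two distinct limit points on the vacuum Kasner circle as the singularity is approached.*

## IV. Conclusions

For the theory (1) with $\kappa>0$ and nonzero scalar charge, we have established the following.

1. The exit from inflation found in [2] needs neither flatness nor isotropy. Every expanding solution of types I–VIII is future causally geodesically complete and eventually decelerates. Each of these types contains open sets of solutions with an arbitrarily long quasi-de Sitter stage.

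2. Past-eternal inflation is exceptional. In types I–VIII the monotone function $Y$ has only two possible initial values, $\frac94C^2$ and $0$. The first occurs exactly for type I and for the type VII$_0$ family (23), whose curved members are nonlinear gravitational waves growing out of the quasi-de Sitter phase. The second gives a singularity at finite proper time, with $R_{\mu\nu}R^{\mu\nu}\ge ca^{-4}$.

3. The generic singularity of type VIII oscillates forever, as does that of type IX on the open set (24). Out of $T$ units of logarithmic volume, the exponents spend only $O(\ln T)$ outside any fixed neighborhood of the vacuum Kasner circle. At $\kappa=0$ they converge instead to a point inside the circle [10]. An arbitrarily small positive coupling therefore changes the character of the singularity. On the set (24), this proves the persistence of oscillations suggested by the computations in [5, 8].

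These statements concern homogeneous solutions. They do not remove the gradient instability of the quasi-de Sitter phase against inhomogeneous perturbations [5, 7]. We have not classified the type IX solutions that never enter (24), and we make no claim about the statistics of the oscillations.

## References

[1] L. Amendola, Phys. Lett. B **301**, 175 (1993).

[2] S. V. Sushkov, Phys. Rev. D **80**, 103505 (2009), arXiv:0910.0980.

[3] A. A. Starobinsky, S. V. Sushkov and M. S. Volkov, *The screening Horndeski cosmologies*, arXiv:1604.06085.

[4] S. V. Sushkov and R. Galeev, *Cosmological models with arbitrary spatial curvature in the theory of gravity with non-minimal derivative coupling*, arXiv:2306.00611.

[5] A. A. Starobinsky, S. V. Sushkov and M. S. Volkov, *Anisotropy screening in Horndeski cosmologies*, arXiv:1912.12320.

[6] R. Galeev, R. Muharlyamov, A. A. Starobinsky, S. V. Sushkov and M. S. Volkov, *Anisotropic cosmological models in Horndeski gravity*, arXiv:2102.10981.

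[7] R. I. Kamalitdinov and S. V. Sushkov, *Cosmological perturbations in the theory of gravity with non-minimal derivative coupling. I*, arXiv:2605.13732.

[8] M. S. Volkov, *Chaos in Horndeski cosmologies*, arXiv:2509.04590.

[9] V. A. Belinskii and I. M. Khalatnikov, Sov. Phys. JETP **36**, 591 (1973).

[10] H. Ringström, *The Bianchi IX attractor*, arXiv:gr-qc/0006035.

[11] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).

[12] A. D. Rendall, Math. Proc. Cambridge Philos. Soc. **118**, 511 (1995).

[13] B. Brehm, *Bianchi VIII and IX vacuum cosmologies: Almost every solution forms particle horizons and converges to the Mixmaster attractor*, arXiv:1606.08058.

[14] H. Ringström, *Curvature blow up in Bianchi VIII and IX vacuum spacetimes*, arXiv:gr-qc/9911115.

[15] G. F. R. Ellis and M. A. H. MacCallum, Commun. Math. Phys. **12**, 108 (1969).
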